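\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Thermal diffusion for two-component hard-sphere gases]{Direction of thermal diffusion for two-component hard-sphere gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sign of the exact thermal diffusion factor $\alpha_T$ of the Boltzmann equation for two species of hard spheres. If the heavier molecules are not the smaller ones, then $\alpha_T>0$ for every mass ratio and every composition, so that the heavier species is driven to the cold side. This classical rule has so far rested on truncated expansions, limiting cases and numerical computation. For two isotopes, we show that $\alpha_T$ lies between $1/25$ and $2$ times the relative mass difference. The proof combines a discrete maximum principle for the intra-species collision operator with explicit dissipation estimates for the inter-species operator.
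\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the direction in which a temperature gradient separates a mixture of two hard-sphere gases. The mixture obeys the Boltzmann system
\begin{align}\label{BE}
\partial_tF_i+v\cdot\nabla F_i=Q_{i1}(F_i,F_1)+Q_{i2}(F_i,F_2),\qquad i=1,2,
\end{align}
where $F_i$ is the velocity distribution of species $i$, $\nabla$ is the spatial gradient, and
\[
Q_{ij}(F_i,F_j)=\frac{d_{ij}^2}{4}\int_{\mathbb{R}^3\times\mathbb{S}^2}|v-v_*|\big(F_i(v')F_j(v_*')-F_i(v)F_j(v_*)\big)\,d\sigma dv_* .
\]
In terms of the molecular masses $m_1\geq m_2$, the velocities after a collision are
\[
v'=\frac{m_iv+m_jv_*+m_j|v-v_*|\sigma}{m_i+m_j},\qquad
v_*'=\frac{m_iv+m_jv_*-m_i|v-v_*|\sigma}{m_i+m_j}.
\]
The number $d_{ij}=d_{ji}>0$ is the distance between the centers at contact. For spheres of diameters $d_1,d_2$ it equals $(d_i+d_j)/2$.

Consider local Maxwellians at rest,
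\[
\mathcal{M}_i=nx_i\Big(\frac{m_i}{2\pi T}\Big)^{3/2}e^{-m_i|v|^2/2T},
\]
with mole fractions $x_1+x_2=1$ and uniform pressure $nT$. The Chapman--Enskog correction $F_i=\mathcal{M}_i(1+\Phi_i)$ solves
\begin{align}\label{CE}
(L\Phi)_i:=-\frac{1}{\mathcal{M}_i}\sum_{j}\big\{Q_{ij}(\mathcal{M}_i\Phi_i,\mathcal{M}_j)+Q_{ij}(\mathcal{M}_i,\mathcal{M}_j\Phi_j)\big\}=-v\cdot\nabla\log\mathcal{M}_i .
\end{align}
We use the following standard facts \cite{Grad,ABT,BD}, for one species and for two. The operator $L$ is symmetric and non-negative in $\prod_iL^2(\mathcal{M}_idv)$, and its kernel consists of the collision invariants. On their orthogonal complement, its quadratic form is equivalent to the squared norm of $\prod_iL^2((1+|v|)\mathcal{M}_idv)$.

Hence \eqref{CE} determines $\Phi$ up to a collision invariant. By isotropy and the positivity of $L$, the mean velocities $u_i$ of the two species satisfy
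\begin{align}\label{defalpha}
u_1-u_2=-D_{12}\Big(\nabla\log\frac{x_1}{x_2}+\alpha_T\nabla\log T\Big),\qquad D_{12}>0.
\end{align}
This defines the thermal diffusion factor $\alpha_T$. When $\alpha_T>0$ and the two species are at relative rest, species $1$ is enriched where the gas is cold.

The classical rule is that the heavier and larger molecules go to the cold side \cite{CC,GI}. It is read off from the first term of an expansion in Sonine polynomials. Since $\alpha_T$ comes from an off-diagonal entry of the Onsager matrix, the $H$-theorem says nothing about its sign, and the usual variational principle does not make that term a one-sided bound. Our aim is to prove the rule for the exact solution of \eqref{CE}.

The following notation is used throughout.
\begin{itemize}
\item The masses enter through
\[
c=\sqrt{\frac{m_1}{m_1+m_2}},\quad s=\sqrt{\frac{m_2}{m_1+m_2}},\quad \ep=\frac{m_1-m_2}{m_1+m_2},\quad w=2cs=\sqrt{1-\ep^2}.
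\]
\item The normalized mean cross section of species $i$ is
\[
S_i=\big(x_1d_{i1}^2+x_2d_{i2}^2\big)/d_{12}^2 .
\]
\item $\E$ denotes integration against standard Gaussian measures on $\mathbb{R}^3$.
\item For a symmetric bilinear form $\D$, we abbreviate $\D(\varphi,\varphi)$ to $\D(\varphi)$.
\item The positive sequences $\omega_n$, $\gamma_n$ and $h_n$ are defined by
\[
(1-t)^{-5/2}=\sum_{n\geq0}\omega_nt^n,\quad (1-t)^{-1/2}=\sum_{n\geq0}\gamma_nt^n,\quad 4-4\sqrt{1-t}=\sum_{n\geq1}h_nt^n .
\]
We also put $\nu_0=\nu_1=1$ and $\nu_n=\sqrt{\omega_2/\omega_n}$ for $n\geq2$.
\end{itemize}
Our main result is the following.

\begin{theorem}\label{main}
Let $m_1\geq m_2>0$, $d_{ij}>0$ and $0<x_1<1$. Then
\begin{align}\label{mainformula}
\alpha_T=\frac{\alpha_m}{S_1}+\alpha_d\Big(\frac1{S_2}-\frac1{S_1}\Big)
\end{align}
for some numbers $\alpha_m,\alpha_d$, depending on all the parameters, such that
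\[
\frac{\ep}{25}\leq\alpha_m\leq2\ep,\qquad \alpha_d\geq\frac{s^3}{150}.
\]
In particular, for spheres of diameters $d_1,d_2$:
\begin{itemize}
\item If $d_1\geq d_2$ and $(m_1,d_1)\neq(m_2,d_2)$, then $\alpha_T>0$ at every composition.
\item If $d_1=d_2$, then at every composition
\[
\frac1{25}\,\frac{m_1-m_2}{m_1+m_2}\leq\alpha_T\leq2\,\frac{m_1-m_2}{m_1+m_2}.
\]
\item If $d_1<d_2$ and $300\,\ep<s^3(1-S_1/S_2)$, then $\alpha_T<0$.
\end{itemize}
The same statements hold for the Sonine approximation $\alpha_T^{[N]}$ of every order $N\geq2$.
\end{theorem}

\begin{remark}
The third statement shows that some condition on the diameters is necessary. The constants are not optimal. We treat only hard spheres, and only the transport coefficient defined by \eqref{CE}, not boundary value problems for \eqref{BE}.
\end{remark}

The main difficulty is that $\alpha_T$ vanishes for identical molecules. A bound on the truncation error is therefore useful only if it vanishes at the same rate, uniformly in the composition. To obtain such a bound, we write the quadratic form of $L$ as
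\[
\D(\varphi)=\I(\varphi)+\beta_1\Lambda(\varphi_1)+\beta_2\Lambda(\varphi_2).
\]
The inter-species form $\I$ depends only on the mass ratio, and the intra-species form $\Lambda$ has no parameter. The diameters and the composition enter only through $\beta_1,\beta_2>0$. We express $\alpha_T$ through the solution $\zeta$ of a dual problem $\D(\zeta,\cdot)=\Theta$, and test this problem with $\bt=(\tau,\tau)$, where $\tau$ is the heat conduction function of a single gas. This gives
\[
\alpha_m=\text{const}\cdot\big(\Theta(\bt)-\R(\zeta)\big),
\]
with a functional $\R$ that is independent of $\beta_1,\beta_2$ and vanishes for equal masses.

The two kinds of collisions now play different roles. The matrix of $\Lambda$ in the Sonine basis has non-positive off-diagonal entries. This forces all coefficients of $\tau$ to be non-negative and gives $\Theta(\bt)\geq2(c^3-s^3)$. The form $\I$ controls $\zeta$ uniformly in $\beta_1,\beta_2$, and leads to
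\begin{align}\label{key}
|\R(\zeta)|\leq1.9\,(c^3-s^3)\qquad\text{for all }0\leq\ep<1.
\end{align}
All decimal constants below come from evaluating explicit elementary expressions and rounding in the safe direction.

\subsection{Literature review}
We begin with the physical literature. Thermal diffusion in gases was predicted by Enskog and by Chapman, and observed by Chapman and Dootson \cite{CD}. See \cite{CC,GI} for the history. Clusius and Dickel \cite{ClD} turned it into a method of isotope separation, whose theory is due to Furry, Jones and Onsager \cite{FJO}. For hard-sphere isotopes with small $\ep$, the first Sonine approximation is $\frac{105}{118}\ep$. The exact value $\alpha_T=1/2$ is known in the Lorentz limit of a trace of very light molecules \cite{CC}. Frankel \cite{Fr} and Furry \cite{Fu} gave heuristic explanations of the sign, and Mason \cite{Ma} derived higher approximations.

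The works closest to ours are numerical. Takata, Yasuda, Aoki and Shibata \cite{TYAS} solved the integral equations for hard-sphere mixtures directly. Tipton, Tompson and Loyalka \cite{TTL} carried the Sonine expansion to high order. These computations give accurate values for selected parameters. We are not aware of an earlier proof of the sign for general masses and compositions, even for isotopes.

On the mathematical side, coercivity of the linearized operator for mixtures is studied in \cite{ABT,DJMZ,BD}. The last two papers also estimate the intra-species and inter-species parts separately. Briant and Grec \cite{BG} bounded the eigenvalues of the Fick matrix. The Soret and Dufour terms for mixtures with polyatomic components are derived in \cite{BBBD}, with an explicit computation for constant kernels. The usual BGK models do not help with our question, since their thermal diffusion coefficient is zero \cite{Be}.

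Two of our tools are classical. One is the computation of bracket integrals by generating functions \cite[Chapter 9]{CC}. The other is the use of a complementary variational principle to bound a quadratic form from below. See \cite{JSW} for linearized Boltzmann equations and \cite{GG} for a recent application to energy exchange processes. We prove the versions that we need.

In Section 2, we derive the dual problem and compute the matrices of the collision forms. Section 3 contains the dissipation estimates and the bounds on $\tau$ and $\zeta$. We prove \eqref{key} for $\ep\geq1/4$ in Section 4 and for $\ep\leq1/4$ in Section 5. The proof of Theorem \ref{main} is completed in Section 6.

\section{Reduction of the Chapman--Enskog equation}

\subsection{The dual problem}
For species $i$ we use the variable $\xi=\sqrt{m_i/T}\,v$. Let $H$ be the space of vector fields $\varphi(\xi)=f(|\xi|)\xi$ with $\E(1+|\xi|)|\varphi|^2<\infty$. The Sonine fields $e_n=L_n^{(3/2)}(|\xi|^2/2)\,\xi$ span a dense subspace of $H$ and satisfy
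\[
\mathcal{G}_t(\xi):=\sum_{n\geq0}t^ne_n(\xi)=(1-t)^{-5/2}e^{-\frac{t|\xi|^2}{2(1-t)}}\xi,\qquad \E\, e_p\cdot e_q=3\omega_p\delta_{pq}.
\]
Thus $e_0=\xi$ and $e_1=\frac12(5-|\xi|^2)\xi$. The components of $e_n$ are Hermite polynomials of degree $2n+1$. We set
\[
V=\{\varphi\in H:\E\,\varphi\cdot e_0=0\},\qquad V_N=\operatorname{span}\{e_1,\dots,e_N\}.
\]
For a pair $\varphi=(\varphi_1,\varphi_2)$ we write $\varphi_i=\sum_n\varphi_{i,n}e_n$. If $\varphi\in V^2$, we split it as $\varphi=\varphi^\flat+\varphi^\sharp$, where $\varphi^\flat=(\varphi_{1,1}e_1,\varphi_{2,1}e_1)$.

Let $G$ and $g$ be independent standard Gaussian vectors, which represent the center of mass velocity and the relative velocity. Put
\[
\xi_1=cG+sg,\qquad \xi_2=sG-cg,\qquad J\varphi=\varphi_1(\xi_1)+\varphi_2(\xi_2).
\]
Let $\Pi\Psi$ be $\Psi(G,g)$ minus its average over the directions of $g$. We define
\[
[\Psi,\Psi']=\frac{\E\,|g|\,\Pi\Psi\cdot\Pi\Psi'}{\E|g|},\qquad \I(\varphi,\psi)=[J\varphi,J\psi].
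\]
For single fields $f,f'\in H$, we define $\Lambda(f,f')$ as $\frac12\I((f,f),(f',f'))$ evaluated at $\ep=0$. This is the Dirichlet form of a single gas. It is coercive on $V$, and $\Lambda(e_0,\cdot)=0$. Finally, let
\[
r_1=\sqrt2\,s,\quad r_2=\sqrt2\,c,\quad \beta_1=r_1\frac{x_1d_{11}^2}{x_2d_{12}^2},\quad \beta_2=r_2\frac{x_2d_{22}^2}{x_1d_{12}^2},
\]
and
\[
\D(\varphi,\psi)=\I(\varphi,\psi)+\sum_{i}\beta_i\Lambda(\varphi_i,\psi_i),\qquad \Theta(\varphi)=[J\varphi,g].
\]

\begin{proposition}\label{dual}
Let $\zeta\in V^2$ solve $\D(\zeta,\psi)=\Theta(\psi)$ for all $\psi\in V^2$, and put
\[
y_1=-(\beta_1+r_1)\zeta_{1,1},\qquad y_2=(\beta_2+r_2)\zeta_{2,1}.
\]
Then
\begin{align}\label{alphay}
\alpha_T=\frac{5}{2\sqrt2}\Big(\frac{y_2}{S_2}-\frac{y_1}{S_1}\Big).
\end{align}
\end{proposition}
\begin{proof}
The form $\D$ is bounded and coercive on $V^2$, so $\zeta$ exists and is unique. Choose $\nabla\log(x_1/x_2)=-\alpha_T\nabla\log T$, so that $u_1=u_2$ by \eqref{defalpha}. After adding a collision invariant, we have $\Phi_i=\varphi_i\cdot\nabla\log T$ with $\varphi\in V^2$, and \eqref{CE} becomes
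\[
(L\varphi)_1=\sqrt{T/m_1}\,(e_1+\alpha_Tx_2e_0),\qquad (L\varphi)_2=\sqrt{T/m_2}\,(e_1-\alpha_Tx_1e_0).
\]
The usual symmetrization of the collision integral gives
\[
\sum_i\int\mathcal{M}_i(L\varphi)_i\cdot\psi_i\,dv=\pi n^2d_{12}^2\,\E|g|\sqrt{\frac{T}{m_1+m_2}}\;\frac{x_1x_2}{cs}\,\D(\varphi,\psi).
\]
Hence, after multiplying $\varphi$ by a positive constant, we have for all $\psi\in H^2$
\[
\D(\varphi,\psi)=\frac{15}2\Big(\frac{s}{x_2}\psi_{1,1}+\frac{c}{x_1}\psi_{2,1}\Big)+3\alpha_T(s\psi_{1,0}-c\psi_{2,0}).
\]
The choice $\psi=(se_0,-ce_0)$ has $J\psi=g$, and so $3\alpha_T=\Theta(\varphi)=\D(\varphi,\zeta)$. We now take $\psi=\zeta$ and use $\beta_1+r_1=r_1S_1/x_2$ and $\beta_2+r_2=r_2S_2/x_1$.
\end{proof}

Replacing $V$ by $V_N$ in Proposition \ref{dual} defines the Sonine approximation $\alpha_T^{[N]}$. Galerkin solutions of a coercive problem converge, so $\alpha_T^{[N]}\to\alpha_T$. \emph{From now on we fix $N\geq2$, and $\zeta$ denotes the solution in $V_N^2$.} No constant will depend on $N$.

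\subsection{Matrices of the collision forms}
To treat both species at once, we use a signed parameter $\kappa=\pm\ep$ and write
\[
M=\frac{1+\kappa}2,\qquad P=\frac{1-\kappa}2,\qquad r=\sqrt{1-\kappa}.
\]
We identify a matrix $(A_{pq})_{p,q\geq0}$ with the series $\sum A_{pq}t^pu^q$. Put $z=tu$, $X=1-z$, $Y=1-\kappa^2z$, and
\begin{gather*}
K=1-P(t+u)-\kappa z,\qquad K_\kappa=1-Pt-Mu,\\
\fa^\kappa=\frac4{X^3}-\frac2{X^2Y}-\frac{2\kappa}{XY^2},\qquad \fb^\kappa=\frac1{X^2}-\frac1{XY},\\
\fc^\kappa=\frac{2w}{(1-w^2z)^2},\qquad \fd^\kappa=\frac{w^3z}{2(1-w^2z)},
\end{gather*}
where $w=\sqrt{1-\kappa^2}$.

\begin{proposition}\label{gen}
Let
\[
A^\kappa=\sqrt K\,\fa^\kappa-\frac{M\fb^\kappa}{\sqrt K},\qquad C^\kappa=-\sqrt{K_\kappa}\,\fc^\kappa+\frac{\fd^\kappa}{\sqrt{K_\kappa}}.
\]
Then, for polynomial fields,
\[
\I(\psi,\varphi)=\sum_{p,q}\psi_{1,p}\big(A^{\ep}_{pq}\varphi_{1,q}+C^{\ep}_{pq}\varphi_{2,q}\big)+\sum_{p,q}\psi_{2,p}\big(A^{-\ep}_{pq}\varphi_{2,q}+C^{-\ep}_{pq}\varphi_{1,q}\big).
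\]
In particular,
\begin{align}\label{Lam}
\Lambda=A^0+C^0=\frac{4z\sqrt{K_0}}{X^3}-\frac{z^2}{2X^2\sqrt{K_0}},\qquad K_0=1-\frac{t+u}2,
\end{align}
and
\begin{align}\label{Theta}
\Theta(\varphi)=\sum_{n\geq1}h_n\big(c^{2n+1}\varphi_{2,n}-s^{2n+1}\varphi_{1,n}\big),\qquad\varphi\in V_N^2.
\end{align}
\end{proposition}
\begin{proof}
Let $\xi=aG+bg$ and $\tilde\xi=\tilde aG+\tilde bg'$. Here $a^2+b^2=\tilde a^2+\tilde b^2=1$, $|g'|=|g|$, and $g'$ makes a fixed angle $\chi$ with $g$. Put
\[
\varrho_1=a\tilde a+b\tilde b\cos\chi,\quad \varrho_2=|a\tilde a+b\tilde be^{i\chi}|^2,\quad \tilde K=1-b^2t-\tilde b^2u+(b^2+\tilde b^2-1)z.
\]
We claim that, for small $t$ and $u$,
\begin{align}
\frac{\E|g|\,\mathcal{G}_t(\xi)\cdot\mathcal{G}_u(\tilde\xi)}{\E|g|}&=\frac{4\varrho_1\tilde K^{1/2}}{(1-\varrho_2z)^3}-\frac{a\tilde a\,\tilde K^{-1/2}}{(1-\varrho_2z)^2},\label{G1}\\
\E\,\mathcal{G}_t(\xi)\cdot\mathcal{G}_u(\tilde\xi)&=3\varrho_1(1-\varrho_2z)^{-5/2}.\label{G0}
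\end{align}
To see this, set $\hat t=t/(1-t)$, $\hat u=u/(1-u)$, and
\[
k=1+\hat ta^2+\hat u\tilde a^2=\frac{\tilde K}{(1-t)(1-u)},\qquad \Delta=1+\hat t+\hat u+\hat t\hat u(1-\varrho_2)=\frac{1-\varrho_2z}{(1-t)(1-u)}.
\]
With $G'=G+(\hat tab\,g+\hat u\tilde a\tilde b\,g')/k$, completing the square gives
\[
|G|^2+|g|^2+\hat t|\xi|^2+\hat u|\tilde\xi|^2=k|G'|^2+\frac{\Delta}{k}|g|^2 .
\]
The mean of $\xi\cdot\tilde\xi$ over $G'$, for the corresponding Gaussian weight, is
\[
\frac{3a\tilde a}{k}+\frac{k\varrho_1-a\tilde a\Delta}{k^2}|g|^2.
\]
Integrating in $g$, with and without the factor $|g|$, we get \eqref{G1} and \eqref{G0}.

When $g'$ is uniform on its sphere, $y=(1-\cos\chi)/2$ is uniform on $[0,1]$. Thus each matrix is the value of \eqref{G1} at $y=0$ minus its mean over $y$. For $A^\kappa$ we take $a=\tilde a=\sqrt M$ and $b=\tilde b=\sqrt P$, so that
\begin{align}\label{self}
\varrho_1=1-(1-\kappa)y,\qquad\varrho_2=1-w^2y,\qquad\tilde K=K.
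\end{align}
For $C^\kappa$ we change $(\tilde a,\tilde b)$ to $(\sqrt P,-\sqrt M)$, so that
\begin{align}\label{cross}
\varrho_1=wy,\qquad\varrho_2=w^2y,\qquad\tilde K=K_\kappa.
\end{align}
The means are given by
\[
\int_0^1\frac{dy}{((1-y)U+yU')^2}=\frac1{UU'},\qquad\int_0^1\frac{y\,dy}{((1-y)U+yU')^3}=\frac1{2UU'^2}.
\]
This proves the formulas for $A^\kappa$, $C^\kappa$ and $\Lambda$. At $u=0$ we have $A^\kappa=4P\sqrt{1-Pt}$ and $C^\kappa=-2w\sqrt{1-Pt}$. Since $g=J(se_0,-ce_0)$, this gives \eqref{Theta}.
\end{proof}

We record some consequences. Negative powers of $K_\kappa$ and of $K=(1-Pt)(1-Pu)-M^2z$ have non-negative coefficients. Each column of the series above is analytic for $|t|<1/P$, so column sums are obtained by setting $t=1$.

For the first column, put $W=\sqrt{1-Pt}$, and let $\fa_1=(1-\kappa)(8+6\kappa+4\kappa^2)$ be the coefficient of $z$ in $\fa^\kappa$. Then
\begin{align}\label{col}
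\begin{split}
\sum_pA^\kappa_{p1}t^p&=\fa_1tW-2P^2W-\frac{6M^2Pt}{W},\\
\sum_pC^\kappa_{p1}t^p&=-4w^3tW+wMW+\frac{3w^3t}{4W}.
\end{split}
\end{align}
Therefore
\begin{align}\label{11}
A^\kappa_{11}=\tfrac18(1-\kappa)(59+34\kappa+27\kappa^2),\qquad C^\kappa_{11}=-\tfrac{27}8w^3,
\end{align}
and, for $p\geq2$,
\begin{align}\label{p1}
\begin{split}
A^\kappa_{p1}&=-P^{p-1}\gamma_{p-1}\Big(\frac{\fa_1}{2p-3}-\frac{P^3}{p}+6M^2P\Big),\\
C^\kappa_{p1}&=w^3P^{p-1}\gamma_{p-1}\Big(\frac4{2p-3}-\frac1{8p}+\frac34\Big).
\end{split}
\end{align}
We also note that $(c^3-s^3)^2=\ep^2\big(1+\frac{w^2}{4(1+w)}\big)$, which gives
\begin{align}\label{cs}
\frac{\ep^2(9-\ep^2)}8\leq(c^3-s^3)^2\leq\frac{9\ep^2}8 .
\end{align}

\section{Dissipative properties of the collision forms}

\subsection{The inter-species form}
For $\varphi\in V_N^2$, we define
\[
B_0=c^3\varphi_{2,1}-s^3\varphi_{1,1},\quad B_1=cs(s\varphi_{1,1}+c\varphi_{2,1}),\quad B_2=cs(c\varphi_{1,1}-s\varphi_{2,1}).
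\]
These quantities satisfy
\begin{align}\label{Brel}
\Theta(\varphi^\flat)=2B_0,\qquad B_0+B_2=\frac{2\ep}{w}B_1 .
\end{align}

\begin{proposition}\label{low}
Let $\varphi\in V_N^2$ and $\theta=225\pi/832$. Then
\begin{align}
\I(\varphi^\flat)&=13B_0^2+16B_1^2+30B_2^2,\label{head}\\
\I(\varphi)&\geq\I_-(\varphi):=\frac{225\pi}{64}B_0^2+\frac{75\pi}{16}B_1^2+\frac{135\pi}{16}B_2^2,\label{Iminus}\\
2\Theta(\varphi)-\I(\varphi)&\leq4-\frac{81\pi}{64}+\frac{45\pi}{32}B_0-\I_-(\varphi).\label{shift}
\end{align}
Moreover, $\I_-(\varphi)\geq\theta\I(\varphi^\flat)$ and $\Lambda(\varphi_i)\geq\theta\Lambda(\varphi_i^\flat)$.
\end{proposition}
The three coefficients in \eqref{Iminus} exceed $11.04$, $14.72$ and $26.5$, respectively.
\begin{proof}
Expanding $e_1(\xi_1)$ and $e_1(\xi_2)$ gives
\[
\Pi J\varphi^\flat=-B_0e_1(g)+B_1\Sigma_1+B_2\Sigma_2,
\]
where
\[
\Sigma_1=\tfrac13|g|^2G-(G\cdot g)g,\qquad\Sigma_2=\tfrac12(5-|G|^2)g-(G\cdot g)G .
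\]
The three terms have Hermite degrees $0,1,2$ in $G$, so they are orthogonal for any weight depending on $|g|$. The means of $|\Sigma_1|^2$ and $|\Sigma_2|^2$ over $G$ are $\frac23|g|^4$ and $\frac{15}2|g|^2$. For $j=-1,1,3,5,7$, the moment $\E|g|^j$ is $\sqrt{2/\pi}$ times $1,2,8,48,384$. This proves \eqref{head}.

Now let $\Psi=\Pi J\varphi-kg$ with $k\in\mathbb{R}$. The four fields
\[
g,\qquad(|g|^2-4)g,\qquad\Sigma_1,\qquad\Sigma_2
\]
are orthogonal for the weight $|g|^{-1}$, with squared norms $\sqrt{2/\pi}$ times $2,16,\frac{16}3,15$. They have degree at most $3$, so their unweighted products with $\Pi J\varphi^\sharp$ vanish. Their unweighted products with $\Psi$ are therefore
\[
-3k,\qquad 15B_0-3k,\qquad10B_1,\qquad\tfrac{45}2B_2.
\]
Bessel's inequality for $|g|\Psi$, with the weight $|g|^{-1}$, yields
\[
\I(\varphi)-2k\Theta(\varphi)+4k^2\geq\frac{9\pi}8k^2+\frac{9\pi}{64}(5B_0-k)^2+\frac{75\pi}{16}B_1^2+\frac{135\pi}{16}B_2^2.
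\]
The cases $k=0$ and $k=1$ are \eqref{Iminus} and \eqref{shift}. Comparing coefficients gives $\I_-(\varphi)\geq\theta\I(\varphi^\flat)$, and the case $\ep=0$ gives the bound for $\Lambda$.
\end{proof}

\begin{lemma}\label{high}
For $\varphi\in V_N^2$ and $n\geq2$, we have
\begin{align}\label{high1}
\I(\varphi)\geq\tfrac{15}7\,\omega_n\max\big\{(1-\ep)\varphi_{1,n}^2,\ \varphi_{2,n}^2\big\}.
\end{align}
If $\ep\leq1/4$, then also
\begin{align}\label{high2}
|\varphi_{i,n}|\leq0.336\,\nu_n\,\I(\varphi)^{1/2},\qquad i=1,2.
\end{align}
\end{lemma}
\begin{proof}
Let $\Sigma=\Pi J(\varphi_{1,n}e_n,\varphi_{2,n}e_n)$, the part of $\Pi J\varphi$ of Hermite degree $2n+1$. Expand its components in Hermite polynomials of $G$ and solid harmonics of $g$ of degree $l\geq1$. In each term the radial factor is a single Laguerre polynomial $L_j^{(l+1/2)}(|g|^2/2)$, because the total degree is fixed. The relation $L_j^{(a)}=\sum_{i\leq j}L_i^{(a-1)}$ gives
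\[
\int_0^\infty x^{a-1}e^{-x}\big(L_j^{(a)}\big)^2dx=\frac1a\int_0^\infty x^{a}e^{-x}\big(L_j^{(a)}\big)^2dx.
\]
So the mean of $|g|^{-2}$ in each term is $1/(2l+1)\leq1/3$. The terms are orthogonal for radial weights, and hence $\E|g|^{-1}|\Sigma|^2\leq\E|\Sigma|^2/\sqrt3$. Since $\E|\Sigma|^2=\E\,\Sigma\cdot\Pi J\varphi$, the Cauchy--Schwarz inequality gives
\[
\I(\varphi)\geq\frac{\sqrt3}{\E|g|}\,\E|\Sigma|^2\geq1.0854\,\E|\Sigma|^2 .
\]
By \eqref{G0}, \eqref{self} and \eqref{cross},
\[
\E|\Sigma|^2=3\omega_n\big(a_+\varphi_{1,n}^2+a_-\varphi_{2,n}^2-2a_0\varphi_{1,n}\varphi_{2,n}\big),
\]
where
\[
a_\pm=1-\int_0^1\big(1-(1\mp\ep)y\big)(1-w^2y)^n\,dy,\qquad a_0=\frac{w^{2n+1}}{n+2}\leq\frac{w^5}4.
\]
We discard the negative part of the integrand and replace $n$ by $2$ to get
\begin{align*}
a_-&\geq1-\frac{3+2\ep+\ep^2}{12(1+\ep)}\geq\frac34,\\
a_+&\geq w^2-\frac{w^4}3+s^2\Big(1-\frac{4w^2}3+\frac{w^4}2\Big)\geq w^2-\frac{w^4}3+\frac{s^2}6\geq\frac34(1-\ep).
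\end{align*}
Thus $a_0^2/(a_+a_-)\leq(1-\ep)^4(1+\ep)^5/9\leq0.12$, and the Schur complements $a_\pm-a_0^2/a_\mp$ are at least $0.88\,a_\pm$. This proves \eqref{high1}. If $\ep\leq1/4$, then $a_+\geq0.707$, so both Schur complements exceed $0.6236$. With $\omega_2=35/8$, this gives \eqref{high2}.
\end{proof}

\subsection{The intra-species form}
By \eqref{Lam}, we have $\Lambda_{pq}\leq0$ for $p\neq q$, and
\[
\Lambda_{0q}=0,\qquad\Lambda_{11}=4,\qquad\Lambda_{12}=-1,\qquad\Lambda_{22}=45/4 .
\]
The column sums $\bar\sigma_q=\sum_p\Lambda_{pq}$ have the generating function $u(4-u)(1-u)^{-5/2}/\sqrt2$. Hence
\begin{align}\label{sigma}
\sqrt2\,\bar\sigma_q=\sum_{j=1}^q(3j+1)\gamma_{q-j}=\omega_{q-1}\Big(3+\frac3{2q+1}\Big).
\end{align}
Both $\bar\sigma_q$ and $\bar\sigma_q/\omega_q$ increase with $q$. We put $\sigma_2=\bar\sigma_2+1$ and $\sigma_q=\bar\sigma_q$ for $q\geq3$, so that
\[
\sigma_2>7.363,\qquad\sigma_3>10.6,\qquad\sigma_4>15.46.
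\]
Define $\tau=\sum_q\tau_qe_q\in V_N$ and $\lambda>0$ by
\[
\tau_1=1,\qquad\Lambda(\tau,e_p)=\lambda\delta_{p1}\quad(1\leq p\leq N).
\]
Up to normalization, $\tau$ solves the heat conduction problem of a single gas in $V_N$.

\begin{lemma}\label{tau}
All $\tau_q$ are non-negative, and
\begin{align*}
&(1)\ \sum_{q\geq2}\sigma_q\tau_q\leq1.172,\qquad\sum_{q\geq3}\sigma_q\tau_q\leq0.52,\qquad\sum_{q\geq3}\tau_q\leq0.05,\\
&(2)\ 4/45\leq\tau_2\leq0.103,\qquad3.87\leq\lambda\leq3.92.
\end{align*}
\end{lemma}
\begin{proof}
The field $\tau$ is the unique minimizer of $\Lambda$ on $V_N$ under the constraint $\tau_1=1$. Replacing each $\tau_q$ by $|\tau_q|$ does not increase $\Lambda$, so $\tau_q\geq0$.

We add the equations $\Lambda(\tau,e_p)=0$ for $2\leq p\leq N$. Since $\sum_{p=2}^N\Lambda_{pq}\geq\sigma_q$ for $2\leq q\leq N$, we obtain
\[
\sum_{q\geq2}\sigma_q\tau_q\leq\sum_{p\geq2}|\Lambda_{p1}|=4-2\sqrt2<1.172 .
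\]
The equation for $p=2$ reads $\frac{45}4\tau_2=1+\sum_{q\geq3}|\Lambda_{2q}|\tau_q$. It gives $\tau_2\geq4/45$, and the rest of (1) follows. Since $\sum_{q\geq3}|\Lambda_{2q}|=\frac{45}4-\sigma_2<3.887$, it also gives
\[
\frac{45}4\tau_2\leq1+\frac{3.887}{10.6}(1.172-7.363\,\tau_2),
\]
so $\tau_2\leq0.103$. Finally, $\lambda=4-\sum_{q\geq2}|\Lambda_{1q}|\tau_q$ lies between $4-0.103\cdot1.172$ and $4-4/45$.
\end{proof}

With $\bt=(\tau,\tau)$, we define the defect functional $\R$ on $V_N^2$ by
\[
\R(\psi)=\I(\bt,\psi)-\ell(\psi),\qquad\ell(\psi)=\lambda(r_1\psi_{1,1}+r_2\psi_{2,1}).
\]
The equation $\D(\zeta,\bt)=\Theta(\bt)$ then takes the form
\begin{align}\label{identity}
\lambda(y_2-y_1)=\Theta(\bt)-\R(\zeta).
\end{align}

\subsection{Estimate of the dual solution}
\begin{lemma}\label{zeta}
For all $\beta_1,\beta_2>0$, we have
\[
\D(\zeta)\leq Z(\ep^2),\qquad Z(x):=0.024+1.436\,\frac{8+52x}{86+109x}.
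\]
If $\ep\leq1/4$, then $\D(\zeta)\leq0.1981$ and $|\zeta_{i,n}|\leq0.0825\,\nu_n$ for $n\geq2$.
\end{lemma}
\begin{proof}
Let $\zeta^{[1]}$ solve the dual problem in $V_1^2$, and put
\[
D_1=\D(\zeta^{[1]})=\max_{\varphi\in V_1^2}\big(4B_0-\D(\varphi)\big).
\]
By \eqref{Brel}, we have $B_0^2\leq(\frac{\ep^2}{4w^2}+\frac1{30})(16B_1^2+30B_2^2)$. Together with \eqref{head}, this gives
\[
D_1\leq\frac{8+52\ep^2}{86+109\ep^2}.
\]
Proposition \ref{low} now yields
\[
\D(\zeta)=2\Theta(\zeta)-\D(\zeta)\leq4-\frac{81\pi}{64}+\max_{\varphi\in V_1^2}\Big(\frac{45\pi}{32}B_0-\theta\D(\varphi)\Big)=4-\frac{81\pi}{64}+\frac{117\pi}{256}D_1,
\]
which is at most $Z(\ep^2)$. The function $Z$ is increasing, and $Z(1/16)<0.1981$.

Let $\ep\leq1/4$ and $\eta=\zeta-\zeta^{[1]}$. Since $\D(\varphi)\geq\theta\D(\varphi^\flat)$ for all $\varphi$, the cosine of the $\D$-angle between the subspaces $\{\varphi^\flat\}$ and $\{\varphi^\sharp\}$ is at most $\sqrt{1-\theta}$. In particular, $\D(\eta^\sharp)\leq\D(\eta)/\theta$. As $\eta$ is $\D$-orthogonal to $V_1^2$,
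\[
\D(\eta)=\Theta(\eta^\sharp)-\D(\zeta^{[1]},\eta^\sharp)\leq\Theta(\eta^\sharp)+\Big(\frac{1-\theta}{\theta}D_1\D(\eta)\Big)^{1/2}.
\]
The last term is at most $0.147\,\D(\eta)^{1/2}$. Next, the sum
\[
\sum_{n\geq2}h_n(c^{2n+1}+s^{2n+1})=2c(1-s)^2+2s(1-c)^2
\]
is convex and even in $\ep$, and is less than $0.2913$ at $\ep=1/4$. So \eqref{Theta} and \eqref{high2} give $\Theta(\eta^\sharp)\leq0.098\,\D(\eta)^{1/2}$. Thus $\D(\eta)^{1/2}\leq0.245$. Since $\zeta^\sharp=\eta^\sharp$, a second use of \eqref{high2} gives the bound on $\zeta_{i,n}$.
\end{proof}

\section{Estimate of the defect for distant masses}
In this range, no cancellation is needed and the variational bounds suffice.

\begin{lemma}\label{Itau}
For all $0\leq\ep<1$, we have $\I(\bt)\leq13.3+1.75w^2-6.75w^3$.
\end{lemma}
\begin{proof}
We write
\[
\I(\bt)=\I(\bt^\flat)+2\sum_{p\geq2}T_p\tau_p+\I(\bt^\sharp),\qquad T_p=\sum_{\kappa=\pm\ep}(A^\kappa_{p1}+C^\kappa_{p1}).
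\]
By \eqref{head}, $\I(\bt^\flat)=13+1.75w^2-6.75w^3$.

\noindent$\bullet$ {\bf Estimate of $T_p$:} From \eqref{p1}, $w^3\leq1-\ep^2$ and $w^4\geq1-2\ep^2$, we get
\[
T_2=-4-2\ep^4+\frac{1+6\ep^2+\ep^4}{32}-\frac38w^4+\frac{75}{32}w^3\leq-2.
\]
Also $\fa_1-4w^3\geq(1-\kappa)(4+2\kappa+4\kappa^2)\geq2P^3$, so \eqref{p1} gives
\[
A^\kappa_{p1}+C^\kappa_{p1}\leq6MP^p\gamma_{p-1}(\sqrt{MP}-M).
\]
The right side is positive only for $\kappa<0$, and $\sqrt{MP}-M\leq(\sqrt2-1)/2$. Hence $T_p\leq0.12$ for $p\geq3$. By Lemma \ref{tau},
\[
2\sum_{p\geq2}T_p\tau_p\leq-4\tau_2+0.012.
\]

\noindent$\bullet$ {\bf Estimate of $\I(\bt^\sharp)$:} We use $|g|\leq(|g|^2+9)/6$ and $g=s\xi_1-c\xi_2$. The vectors $\xi_1,\xi_2$ are independent, and $\tau-e_1$ is orthogonal to quadratic polynomials. Therefore
\[
\I(\bt^\sharp)\leq\frac{\E(|\xi|^2+21)|\tau-e_1|^2}{6\,\E|g|}\leq\sum_{q\geq2}\frac{(2q+13)\omega_q}{\E|g|}\tau_q^2 .
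\]
In the last step we used $\tau_q\geq0$ and
\[
|\xi|^2e_q=(4q+5)e_q-2(q+1)e_{q+1}-(2q+3)e_{q-1}.
\]
The coefficient of $\tau_2^2$ is less than $46.7$. For $q\geq3$, the coefficient divided by $\sigma_q^2$ is decreasing and less than $0.7$. Thus $\I(\bt^\sharp)\leq46.7\tau_2^2+0.7\cdot0.52^2$.

Since $46.7\tau_2^2-4\tau_2\leq0.084$ for $0\leq\tau_2\leq0.103$, the two contributions add up to less than $0.3$.
\end{proof}

\begin{proposition}\label{far}
The estimate \eqref{key} holds for $1/4\leq\ep<1$.
\end{proposition}
\begin{proof}
Put $x=\ep^2$ and $\|\R\|^2=\sup_\psi(2\R(\psi)-\I(\psi))$. By Lemma \ref{zeta}, we have $\R(\zeta)^2\leq\|\R\|^2Z(x)$. Replacing $\psi$ by $\bt-\psi$ gives
\[
\|\R\|^2=\I(\bt)-2\ell(\bt)+\sup_\psi\big(2\ell(\psi)-\I(\psi)\big).
\]
Here $\ell(\bt)=\sqrt2\lambda\sqrt{1+w}$ and $\ell(\psi)=2\sqrt2\lambda B_1/w$. By \eqref{Iminus} and \eqref{Brel},
\[
\I(\psi)\geq\big(14.72+31.17\,\ep^2/w^2\big)B_1^2.
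\]
Consequently,
\[
\|\R\|^2\leq\I(\bt)+\lambda\Big(\frac{8\lambda}{14.72+16.45x}-2\sqrt2\sqrt{1+w}\Big).
\]
The bracket remains negative when $\lambda$ is replaced by $3.92$. Using $\lambda\geq3.87$ outside it, together with Lemma \ref{Itau} and $w^3\geq(1-\frac32x)_+$, we obtain $\|\R\|^2\leq f(x)$, where
\[
f(x)=13.3+1.75(1-x)-6.75\big(1-\tfrac32x\big)_+-10.94\sqrt{1+\sqrt{1-x}}+\frac{121.4}{14.72+16.45x}.
\]
By \eqref{cs}, it remains to prove on $[\frac1{16},1]$ that
\[
f(x)\leq f_*(x):=\frac{3.61\,x(9-x)}{8Z(x)}.
\]
The function $f$ is convex on $[\frac1{16},\frac23]$ and on $[\frac23,1]$. The function
\[
\frac{x}{Z(x)}=\frac{x(86+109x)}{13.552+77.288x}
\]
is increasing and concave, so $f_*$ is concave. It is therefore enough to compare them at three points:
\[
f(\tfrac1{16})<1.19<1.27<f_*(\tfrac1{16}),\quad f(\tfrac23)<4.9<6.1<f_*(\tfrac23),\quad f(1)<6.3<7.7<f_*(1).\qedhere
\]
\end{proof}

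\section{Estimate of the defect for close masses}
Here we must extract a factor $\ep$. With $R^\kappa=A^\kappa+C^\kappa-r\Lambda$, the definition of $\tau$ gives
\begin{align}\label{Rmatrix}
\R(\zeta)=\sum_{p,q=1}^N\big(\zeta_{1,p}R^{\ep}_{pq}+\zeta_{2,p}R^{-\ep}_{pq}\big)\tau_q .
\end{align}
Throughout this section $|\kappa|=\ep\leq1/4$. Then $w^2\geq15/16$, and
\begin{gather*}
0.866\leq r\leq1.1181,\qquad|r-1|\leq0.536\,\ep,\qquad1-\sqrt M\leq0.388,\\
1.984\leq\varsigma:=\sqrt{1+\ep}+\sqrt{1-\ep}\leq2.
\end{gather*}

\subsection{The first row and column}
\begin{lemma}\label{R1}
We have
\begin{align*}
&(1)\ R^{\pm\ep}_{11}=\sqrt{1\mp\ep}\,(R_e\pm R_o),\quad\text{with }|R_e|\leq1.16\,\ep,\quad|R_o|\leq1.21\,\ep,\\
&(2)\ \sum_{p\geq2}|R^\kappa_{p1}|\leq2.8\,\ep,\\
&(3)\ \sum_{q\geq2}|R^\kappa_{1q}|\leq6.7\,\ep.
\end{align*}
\end{lemma}
\begin{proof}
(1) We insert $\sqrt{1\pm\ep}=\varsigma/2\pm\ep/\varsigma$ into \eqref{11} and find
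\[
R_e=2(\varsigma-2)+\frac{\ep^2}{16}\Big(54\varsigma-\frac{68}\varsigma\Big),\qquad R_o=\frac{\ep}{16}\Big(34\varsigma-\frac{172}\varsigma\Big).
\]
Since $\varsigma^2\geq4-2\ep^2$, we have $0\leq R_e\leq\frac{37}8\ep^2$. The bound on $R_o$ follows from $1.984\leq\varsigma\leq2$.

(2) By \eqref{col},
\begin{align*}
\sum_pR^\kappa_{p1}t^p&=4rt\big(W-\sqrt{1-t/2}\big)+(\fa_1-4w^3-4r)\,tW\\
&\quad+2\sqrt P\big(M^{3/2}-P^{3/2}\big)W+6M^{3/2}P\big(\sqrt P-\sqrt M\big)\frac tW .
\end{align*}
In each of the four terms, the coefficients with $p\geq2$ have one sign. Their absolute sums are
\begin{gather*}
2\sqrt2\,r\,|\sqrt{1+\kappa}-1|,\qquad|\fa_1-4w^3-4r|\,(1-\sqrt M),\\
\sqrt P\,|M^{3/2}-P^{3/2}|\,(1-\sqrt M)^2,\qquad6MP\,|\sqrt P-\sqrt M|\,(1-\sqrt M).
\end{gather*}
We have
\[
\fa_1-4w^3-4r=4(1-w^3)+2(1-r)^2-2\kappa^2-4\kappa^3\in[0,5.6\,\ep^2].
\]
With \eqref{cs} and $|\sqrt P-\sqrt M|\leq0.713\,\ep$, the four sums are at most $1.7\ep$, $0.55\ep$, $0.13\ep$ and $0.42\ep$.

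(3) By symmetry, $R^\kappa_{1q}=R^\kappa_{q1}+C^{-\kappa}_{q1}-C^\kappa_{q1}$. From \eqref{col} and \eqref{p1},
\[
\sum_{q\geq2}|C^{-\kappa}_{q1}-C^\kappa_{q1}|=w^3\big(\Omega(c^2)-\Omega(s^2)\big),
\]
where
\[
\Omega(P)=4\big(1-\sqrt{1-P}\big)-\frac{(1-\sqrt{1-P})^2}{8P}+\frac34\Big(\frac1{\sqrt{1-P}}-1\Big)
\]
has non-negative Taylor coefficients. Hence $(\Omega(c^2)-\Omega(s^2))/\ep$ increases with $\ep$. It is at most $4(\Omega(\frac58)-\Omega(\frac38))<3.9$, and (3) follows from (2).
\end{proof}

\subsection{The remaining entries}
\begin{lemma}\label{R2}
For $q\geq2$, we have $\sum_{p\geq2}\nu_p|R^\kappa_{pq}|\leq4.2\,\ep\,\sigma_q$.
\end{lemma}
\begin{proof}
For $\mu>0$ and $|e|<1$, put
\begin{gather*}
k_\mu=\frac{(1-t)(1-u)+\mu X}2,\qquad K_e=K_0+\frac e2(t-u),\\
\mathcal{A}(\mu)=\sqrt{k_\mu}\,\fa^\kappa-\frac{\mu\fb^\kappa}{2\sqrt{k_\mu}},\qquad\mathcal{C}(e)=-\sqrt{K_e}\,\fc^\kappa+\frac{\fd^\kappa}{\sqrt{K_e}}.
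\end{gather*}
Then $A^\kappa=r\mathcal{A}(M/P)$, $C^\kappa=\mathcal{C}(\kappa)$ and $k_1=K_0$. Hence $R^\kappa=I_1+I_2+I_3+I_4$, where
\[
I_1=r\big(\mathcal{A}(M/P)-\mathcal{A}(1)\big),\quad I_2=\mathcal{C}(\kappa)-\mathcal{C}(0),\quad I_3=\sqrt{K_0}\,\delta(z),\quad I_4=\frac{\tilde\delta(z)}{\sqrt{K_0}},
\]
and
\[
\delta=r(\fa^\kappa-\fa^0)+r\fc^0-\fc^\kappa,\qquad\tilde\delta=\tfrac r2(\fb^0-\fb^\kappa)+\fd^\kappa-r\fd^0 .
\]
For a matrix $I$, we write $|I|_q=\sum_{p\geq0}\nu_p|I_{pq}|$. Recall that $\nu_p\leq1$.

\noindent$\bullet$ {\bf Estimate of $I_1$:} Differentiation gives
\[
\mathcal{A}'(\mu)=\frac12\Big(\frac1{X^2}-\frac\kappa{Y^2}\Big)k_\mu^{-1/2}+\frac\mu8\Big(\frac1X-\frac1Y\Big)k_\mu^{-3/2}.
\]
All its coefficients are non-negative, because $k_\mu$ is a positive multiple of the polynomial $K$ with $M/P=\mu$. So the entries of $I_1$ have one sign. Setting $t=1$, we see that its absolute column sums are generated by
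\[
\frac{2\ep}{\varsigma\sqrt{2(1-u)}}\Big(\frac3{(1-u)^2}-\frac1{(1-u)(1-\kappa^2u)}-\frac{2\kappa}{(1-\kappa^2u)^2}\Big).
\]
The coefficient of $u^j$ in the bracket is at most $5/2$ for $j=0$, and at most $3j+2$ for $j\geq1$. Since $\sum_{j=0}^q(3j+2)\gamma_{q-j}=2\omega_q+\omega_{q-1}$, it follows from \eqref{sigma} that
\[
|I_1|_q\leq1.0081\,\ep\Big\{\Big(1+\frac1{2q}\Big)\bar\sigma_q+\frac{\gamma_q}{2\sqrt2}\Big\}.
\]
This is at most $1.11\,\ep\sigma_2$ for $q=2$, and at most $1.19\,\ep\sigma_q$ for $q\geq3$.

\noindent$\bullet$ {\bf Estimate of $I_2$:} We have
\[
\mathcal{C}'(e)=-\frac{t-u}4\big(\fc^\kappa K_e^{-1/2}+\fd^\kappa K_e^{-3/2}\big).
\]
We majorize the coefficients by replacing $t-u$ with $t+u$, $\fc^\kappa$ with $2w/X^2$, and $\fd^\kappa$ with $w^3z/(2X)$. At $t=1$, the majorant equals
\[
\frac{1+u}{\sqrt2\,(1-u)^{5/2}}\Big(\frac{w}{(1+e)^{1/2}}+\frac{w^3}{(1+e)^{3/2}}\,\frac u2\Big).
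\]
For $e$ between $0$ and $\kappa$, the means of $w(1+e)^{-1/2}$ and $w^3(1+e)^{-3/2}$ are, by convexity, at most $(1+r)/2\leq1.06$ and $(1+r^3)/2\leq1.2$. Therefore
\begin{align*}
|I_2|_q&\leq\frac\ep{\sqrt2}\big(1.06\,\omega_q+1.66\,\omega_{q-1}+0.6\,\omega_{q-2}\big)\\
&=\frac{\ep\,\omega_{q-1}}{\sqrt2}\Big(3.32+\frac{1.59}q-\frac{1.8}{2q+1}\Big).
\end{align*}
By \eqref{sigma}, this is at most $0.91\,\ep\sigma_2$ for $q=2$, and at most $1.11\,\ep\sigma_q$ for $q\geq3$.

\noindent$\bullet$ {\bf Estimate of $I_3$:} The coefficient of $z^j$ in $\delta$ is
\begin{align*}
\delta_j&=\Big\{2(j+1)(r-1)-2r\kappa\sum_{i=0}^j(i+1)\ep^{2i}\Big\}\\
&\quad+\Big\{2(j+1)(1-w^{2j+1})-2r\sum_{i=1}^j(j+1-i)\ep^{2i}\Big\}.
\end{align*}
The first brace is at most $(1.08j+3.62)\ep$ in absolute value. The second lies in $[0,1.02\,\ep^2]$ for $j=0$. For $j\geq1$, it lies between $-2.39j\ep^2$ and $(2j^2+1.27j+1)\ep^2$, because $1-w^{2j+1}\leq(j+\frac12)\ep^2$. Hence
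\[
\nu_j|\delta_j|\leq\ep\,\bar\delta_j,\qquad\bar\delta_j:=\nu_j\big(\tfrac12j^2+1.4j+3.9\big).
\]
The values $\bar\delta_0,\dots,\bar\delta_4$ are at most $3.9,\ 5.8,\ 8.7,\ 10.29,\ 12.19$. For $j\geq2$, the ratio of the quadratic at $j$ to its value at $j-1$ lies between $1+\frac3{4j}$ and $1+\frac9{4j}$, while $\omega_j/\omega_{j-1}=1+\frac3{2j}$. Thus $\bar\delta_j$ increases, and $\bar\delta_j/\omega_j$ decreases for $j\geq2$. So does $\bar\delta_j/\bar\sigma_j$.

The absolute column sums of $\sqrt{K_0}$ are the coefficients of $2-\sqrt{(1-u)/2}$. They add up to $2$, and the first four are at most $1.293,\ 0.354,\ 0.089,\ 0.045$. The series $z^j\sqrt{K_0}$ has entries only in rows $p\geq j$, where $\nu_p\leq\nu_j$. Consequently,
\[
|I_3|_2\leq13.66\,\ep\leq1.86\,\ep\sigma_2,\qquad|I_3|_3\leq17.1\,\ep\leq1.62\,\ep\sigma_3,
\]
and $|I_3|_q\leq2\ep\bar\delta_q\leq1.62\,\ep\sigma_q$ for $q\geq4$.

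\noindent$\bullet$ {\bf Estimate of $I_4$:} We have $\tilde\delta_0=0$ and, for $j\geq1$,
\[
\tilde\delta_j=\frac{1-r}2+\frac r2\sum_{i=1}^j\ep^{2i}-\frac{1-w^{2j+1}}2 .
\]
The last two terms have opposite signs, and each is at most $(2j+1)\ep^2/4$ in absolute value. So $|\tilde\delta_j|\leq(3j+1)\ep/8$. The column sums of $K_0^{-1/2}$ are $\sqrt2\gamma_n$, and \eqref{sigma} gives $|I_4|_q\leq0.25\,\ep\sigma_q$.

The four constants add up to $4.13$ for $q=2$ and to $4.17$ for $q\geq3$.
\end{proof}

\begin{proposition}\label{near}
The estimate \eqref{key} holds for $0\leq\ep\leq1/4$.
\end{proposition}
\begin{proof}
We divide \eqref{Rmatrix} into three parts. Below, $B_0,B_1,B_2$ are evaluated at $\zeta$, and we use $\I_-(\zeta)\leq0.1981$ from Lemma \ref{zeta}.

By Lemma \ref{R1} (1), the term $p=q=1$ equals
\[
R_e(r_1\zeta_{1,1}+r_2\zeta_{2,1})+R_o(r_1\zeta_{1,1}-r_2\zeta_{2,1})=\frac{2\sqrt2}wR_eB_1+\sqrt2R_o(B_2-B_0).
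\]
By the Cauchy--Schwarz inequality, its square is at most
\[
\Big\{\frac{8R_e^2}{14.72\,w^2}+2R_o^2\Big(\frac1{11.04}+\frac1{26.5}\Big)\Big\}\cdot0.1981\leq(0.48\,\ep)^2 .
\]

Next, $\zeta_{1,1}^2+\zeta_{2,1}^2=4(B_1^2+B_2^2)/w^2$, which gives $|\zeta_{1,1}|+|\zeta_{2,1}|\leq0.34$. By Lemma \ref{R1} (3) and Lemma \ref{tau}, the terms with $p=1$ and $q\geq2$ contribute at most
\[
0.34\cdot6.7\cdot0.103\,\ep\leq0.24\,\ep.
\]

Finally, by Lemmas \ref{tau}, \ref{zeta}, \ref{R1} (2) and \ref{R2}, the terms with $p\geq2$ contribute at most
\[
2\cdot0.0825\,(2.8+4.2\cdot1.172)\,\ep\leq1.28\,\ep .
\]
Thus $|\R(\zeta)|\leq2\ep$. Since $c^3-s^3\geq1.056\,\ep$ by \eqref{cs}, this implies \eqref{key}.
\end{proof}

\section{Sign of the thermal diffusion factor}
We now prove Theorem \ref{main}. By \eqref{alphay}, the approximation $\alpha_T^{[N]}$ has the form \eqref{mainformula} with
\[
\alpha_m=\frac5{2\sqrt2}(y_2-y_1),\qquad\alpha_d=\frac5{2\sqrt2}\,y_2 .
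\]

\noindent({\bf Step 1:}) We bound $\alpha_m$. For $n\geq1$,
\[
0\leq c^{2n+1}-s^{2n+1}=c^3-s^3-c^2s^2\sum_{i=0}^{n-2}\big(c^{2i+1}-s^{2i+1}\big)\leq c^3-s^3 .
\]
Also $h_1=2$ and $h_n\leq1/2$ for $n\geq2$. So \eqref{Theta} and Lemma \ref{tau} give
\[
2(c^3-s^3)\leq\Theta(\bt)\leq2.08\,(c^3-s^3).
\]
We insert this into \eqref{identity} and apply Propositions \ref{far} and \ref{near} to get
\begin{align}\label{ydiff}
0.1\,(c^3-s^3)\leq\lambda(y_2-y_1)\leq3.98\,(c^3-s^3).
\end{align}
Since $\ep\leq c^3-s^3\leq1.061\,\ep$ and $3.87\leq\lambda\leq3.92$, we conclude that $\ep/25\leq\alpha_m\leq2\ep$.

\noindent({\bf Step 2:}) We show that the first Sonine mode carries a fixed part of $\Theta(\zeta)=\D(\zeta)$. Put $s_1=s$, $s_2=c$, and
\[
\D_1=\D((e_1,0))=4\beta_1+A_{11}^{\ep},\qquad\D_2=\D((0,e_1))=4\beta_2+A_{11}^{-\ep}.
\]
Testing the dual problem with $(e_1,0)$ and $(0,e_1)$ gives
\begin{align}\label{test}
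4s_i^6\leq\D_i\,\D(\zeta).
\end{align}
By \eqref{11}, we have $A_{11}^\ep\leq15(1-\ep)$ and $A_{11}^{-\ep}\leq15$. We apply \eqref{high1} to $\I$, and with $\ep=0$ to $\Lambda$, to obtain
\[
\omega_n\D_i\,\zeta_{i,n}^2\leq7\,\D(\zeta),\qquad n\geq2.
\]
Together with \eqref{test}, this gives $2s_i^3|\zeta_{i,n}|\leq\sqrt{7/\omega_n}\,\D(\zeta)$. Since $c^{2n-2}+s^{2n-2}\leq1$ for $n\geq2$, and $\sum_{n\geq2}h_n=2$,
\[
\frac{\Theta(\zeta^\sharp)}{\D(\zeta)}\leq\sum_{n\geq2}\frac{h_n}2\sqrt{\frac7{\omega_n}}\leq\sqrt7\Big(\frac1{4\sqrt{\omega_2}}+\frac1{8\sqrt{\omega_3}}+\frac5{64\sqrt{\omega_4}}+\frac{35}{64\sqrt{\omega_5}}\Big)<0.94 .
\]
Hence $\Theta(\zeta^\flat)\geq0.06\,\D(\zeta)$.

\noindent({\bf Step 3:}) We bound $\alpha_d$. Let $b_i=2s_i^3/(\beta_i+r_i)$. Since $\D_i\leq15(\beta_i+r_i)$, the inequality \eqref{test} gives $\D(\zeta)\geq s^3(b_1+b_2)/15$. By \eqref{ydiff} we have $y_1\leq y_2$, and therefore
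\[
(b_1+b_2)\,y_2\geq b_1y_1+b_2y_2=\Theta(\zeta^\flat)\geq0.06\,\D(\zeta)\geq\frac{s^3}{250}(b_1+b_2).
\]
Thus $y_2\geq s^3/250$ and $\alpha_d\geq s^3/150$.

\noindent({\bf Step 4:}) These bounds do not depend on $N$, and $y_1,y_2$ converge as $N\to\infty$ to the numbers in Proposition \ref{dual}. This proves \eqref{mainformula} for $\alpha_T$. For spheres of diameters $d_1,d_2$, the difference
\[
S_1-S_2=\frac{x_1(d_1^2-d_{12}^2)+x_2(d_{12}^2-d_2^2)}{d_{12}^2}
\]
has the sign of $d_1-d_2$, and $S_1=S_2=1$ when $d_1=d_2$. The three particular statements now follow from \eqref{mainformula}. \qed

\end{document}
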